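# From Local to Global Determinacy via One Simulation Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Bordais, Bouyer and Le Roux proved that a stochastic concurrent graph game with determined local interactions is (finite-memory, positionally) determined if and only if the turn-based game in which one player always moves first is. Their proof establishes four value inequalities, one per player and per direction, each with its own construction of a counter-strategy.

We give a shorter proof of the full theorem, including the preservation of values, optimal strategies and memory size. It rests on one observation: the value of a deterministic strategy depends only on the sets of Nature states that it leaves available to the opponent, and smaller sets are better. A single induction proves this for both players and both games at once.

## 1 Introduction

Consider the two tables below. Player $\mathsf A$ picks a row, Player $\mathsf B$ simultaneously picks a column, and the selected entry is the outcome.

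$$
\begin{pmatrix} x&y\\ y&x\end{pmatrix}
\qquad\qquad
\begin{pmatrix} x&y&x\\ y&y&z\\ x&z&z\end{pmatrix}
$$

Suppose that Player $\mathsf B$ is shown the row before choosing. On the left this helps him: he can now force $x$, which no column does. On the right, he may for instance answer the three rows with columns $1$, $3$ and $1$. This leaves Player $\mathsf A$ the choice between $x$ and $z$. But always playing column $3$ leaves her the same choice, so he did not need to see the row.

The right-hand table is *determined*: however the outcomes are shared between the players, one of them has a row or column made of their own outcomes only. In such a table, every way of answering the rows can be replaced by one column that allows no new outcome. This is a classical description of the *tight* game forms studied by Gurvich [9]; see [10].

Now place a table at every state of a graph, let its entries be lotteries over the next state, and play forever. Without lotteries, and if only one player has a choice at each state, Martin [13] proved that every Borel objective is determined. Aghajohari, Avni and Henzinger [1] derived determinacy for a class of concurrent Muller games from a local condition, a method recently applied to multi-player bidding games [3]. More generally, Bordais, Bouyer and Le Roux [5] proved that when all tables are determined, making Player $\mathsf A$ move first in every round changes neither the values, nor the existence of optimal strategies, nor the memory that these need.

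**Our contribution.** We give a short, self-contained proof of this last result (Theorem 6), for arbitrary sets of states, actions and colors, stochastic Nature, and Borel objectives.

The proof in the full version of [5] translates strategies between the two games and checks in four separate arguments that their values do not worsen. The opponent's strategy is respectively transported along lifted paths, averaged over hidden actions, copied, and pushed forward along a map between actions. A common computation on cylinders supports the four arguments. One must also check that the translations do not depend on the memory structure used to define them.

We simulate the opponent's *outcomes* rather than the opponent's actions. Call the set of outcomes that a strategy leaves available in a round its *offer*. Offers are the same kind of object for both players and in both games, so one lemma covers all cases (Lemma 8). Each of the four inequalities then reduces to an inclusion of offers. Three of these are equalities by definition, and the fourth is the property of tables seen above. We define the translations on strategies directly, so there is no independence to check.

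The theorem, the translations and the use of Lemma 2 are due to [5]. Conditioning on an observed history goes back to Kuhn [11] and to Derman and Strauch [8], and [5] applies it to actions in one of the four cases. Comparing moves by the successors they allow is the idea behind alternating simulation [2, 14]. What we add is that conditioning on Nature states gives a single argument for the whole theorem. We know of no simpler proof, although we have not been able to compare with the treatment in Bordais's thesis [4].

**Outline.** Sections 2 to 4 fix notation and recall the model. Section 5 states and proves the theorem. Section 6 derives two of its known consequences.

## 2 Preliminaries

Sets may have any cardinality, and we use the axiom of choice. We write $\mathsf{Dist}(X)$ for the set of probability distributions on $X$ with countable support. The space $X^\omega$ carries the product of the discrete topologies.

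All random sequences below are generated by successive draws from such distributions. Such a sequence lies almost surely in $Y^\omega$ for some countable $Y\subseteq X$, and cylinders generate the Borel sets of $Y^\omega$. Its law is therefore determined by the probabilities of its finite prefixes.

## 3 Game Forms

**Definition 1 (Determined game form).** A *game form* is a map $\varrho:A\times B\to\mathsf D$, with $A$ and $B$ non-empty. Its *rows* are the sets $\varrho(a,B)$ and its *columns* are the sets $\varrho(A,b)$. It is *determined* if, for every $\mathcal V\subseteq\mathsf D$, either $\mathcal V$ contains a row or $\mathsf D\setminus\mathcal V$ contains a column.

**Lemma 2.** *If $\varrho$ is determined, then for every $f:A\to B$ the set $X=\{\varrho(a,f(a))\mid a\in A\}$ contains a column.*

*Proof.* The set $X$ meets every row, so $\mathcal V=\mathsf D\setminus X$ contains no row. Hence $X$ contains a column. ∎

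## 4 Colored Arenas, Strategies, and Memory

We use the model of [5].

### 4.1 Games and values

**Definition 3 (Arena and game).** An *arena* $\mathcal C$ consists of:

- non-empty sets $A$ and $B$ of actions, for Players $\mathsf A$ and $\mathsf B$;
- a set $Q$ of states, an initial state $q_0$, and a set $\mathsf D$ of Nature states;
- maps $\delta:Q\times A\times B\to\mathsf D$ and $\mathsf{dist}:\mathsf D\to\mathsf{Dist}(Q)$;
- a set $\mathsf K$ of colors and a map $\mathsf{col}:Q\times Q\to\mathsf K$.

It is *locally determined* if the game form $\delta(q,\cdot,\cdot)$ is determined for every $q\in Q$. A *game* is a pair $\langle\mathcal C,W\rangle$ with $W\subseteq\mathsf K^\omega$ Borel.

In a *round* from state $q$, the players independently choose actions $a$ and $b$. This selects the Nature state $d=\delta(q,a,b)$, and the next state is drawn from $\mathsf{dist}(d)$. A sequence of states $h=q_0q_1\cdots$ has the colors $\mathsf{col}(h)=\mathsf{col}(q_0,q_1)\,\mathsf{col}(q_1,q_2)\cdots$. Player $\mathsf A$ wins the plays in $U_W=\{h\in Q^\omega\mid\mathsf{col}(h)\in W\}$, and Player $\mathsf B$ wins the others.

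A *state strategy* maps $Q^+$ to distributions over the player's actions. A *color strategy* $s$ maps $\mathsf K^*\times Q$ to the player's actions: after a sequence $h$ ending in $q$, it plays $s(\mathsf{col}(h),q)$. A strategy for each player induces a probability measure on plays.

**Definition 4 (Values and determinacy).** The *value* $\chi(s)$ of a color strategy $s$ of Player $\mathsf A$ (resp. $\mathsf B$) is the infimum (resp. supremum) of the probability of $U_W$, over all state strategies of the opponent. The values of the game are

$$
\chi_{\mathsf A}=\sup_s\chi(s),\qquad \chi_{\mathsf B}=\inf_s\chi(s),
$$

where $s$ ranges over the color strategies of the player concerned. A color strategy attaining this bound is *optimal*. The game is *limit-determined* if $\chi_{\mathsf A}=\chi_{\mathsf B}$, and *determined* if moreover both players have an optimal strategy.

Between two strategies of one player, *better* means of larger value for $\mathsf A$ and of smaller value for $\mathsf B$.

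### 4.2 Memory

A *memory skeleton* [6] on $\mathsf K$ is a set $M$ with an initial element and an update map $\mu:M\times\mathsf K\to M$. Let $\bar\mu(\rho)$ be the memory state reached on reading $\rho\in\mathsf K^*$. The skeleton *implements* a color strategy $s$ if $s(\rho,q)$ is a function of $(\bar\mu(\rho),q)$.

A strategy is *finite-memory* if it can be implemented with $M$ finite, and *positional* if it can be implemented with $|M|=1$. A game is *finite-memory* (resp. *positionally*) *determined* if it is determined and both players have an optimal strategy of that kind.

## 5 Sequentialization and Parallelization

### 5.1 The sequential version of a game

**Definition 5 (Sequential version).** The arena $\mathsf{Seq}(\mathcal C)$ has the actions and initial state of $\mathcal C$, the states $Q\uplus(Q\times A)$, and the colors $\mathsf K\uplus\{\#\}$. A *round* from $q\in Q$ now takes two steps.

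1. Player $\mathsf A$ chooses $a$. The play moves surely to $(q,a)$, with color $\#$.
2. Player $\mathsf B$ chooses $b$. This selects the Nature state $d=\delta(q,a,b)$, and the play moves to a state $q'$ drawn from $\mathsf{dist}(d)$, with color $\mathsf{col}(q,q')$.

In each step the other player's action is ignored. Let $\phi$ be the map that erases all occurrences of $\#$ from a word. The objective is $\mathsf{Seq}(W)=\phi^{-1}[W]$.

The set $\mathsf{Seq}(W)$ is Borel, since $\phi$ is continuous on the Borel set of words having infinitely many letters in $\mathsf K$.

**Theorem 6 (Bordais, Bouyer and Le Roux [5]).** *Let $\mathcal C$ be locally determined. The game $\langle\mathcal C,W\rangle$ is determined (resp. limit-determined, finite-memory determined, positionally determined) if and only if $\langle\mathsf{Seq}(\mathcal C),\mathsf{Seq}(W)\rangle$ is.*

*More precisely, the two games have the same $\chi_{\mathsf A}$ and the same $\chi_{\mathsf B}$. For each player there is a map $\mathsf{Seq}$ from color strategies in $\mathcal C$ to color strategies in $\mathsf{Seq}(\mathcal C)$, and a map $\mathsf{Par}$ in the other direction. Neither map worsens the value of a strategy or increases its memory, and both preserve optimality.*

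### 5.2 Offers

In either arena, the *main sequence* of a play is its subsequence of states in $Q$, and a *history* is a non-empty finite prefix of it. In both games, Player $\mathsf A$ wins exactly when the main sequence is in $U_W$.

For $\rho=k_1\cdots k_n\in\mathsf K^*$, let $\rho^\#=\#k_1\cdots\#k_n$. Consider a round that starts after a history $h$ ending in $q$, and let $\rho=\mathsf{col}(h)$. The colors seen so far are $\rho$ in $\mathcal C$, and $\rho^\#$ in $\mathsf{Seq}(\mathcal C)$. So if one player follows a color strategy $s$ and the opponent chooses the action $x$, the round selects the following element of $\mathsf D$.

| | $s$ belongs to $\mathsf A$ | $s$ belongs to $\mathsf B$ |
|---|---|---|
| in $\mathcal C$ | $\delta\big(q,\ s(\rho,q),\ x\big)$ | $\delta\big(q,\ x,\ s(\rho,q)\big)$ |
| in $\mathsf{Seq}(\mathcal C)$ | $\delta\big(q,\ s(\rho^\#,q),\ x\big)$ | $\delta\big(q,\ x,\ s(\rho^\#\#,(q,x))\big)$ |

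**Definition 7 (Offer).** For $(\rho,q)\in\mathsf K^*\times Q$, the *offer* $O_s(\rho,q)\subseteq\mathsf D$ is the set of values of the relevant entry of the table as $x$ ranges over the opponent's actions. We write $O_s\subseteq O_{s'}$ if this inclusion holds at every $(\rho,q)$. For a history $h$ ending in $q$, we write $O_s(h)$ for $O_s(\mathsf{col}(h),q)$.

The next lemma holds in every arena $\mathcal C$, locally determined or not.

**Lemma 8 (Simulation).** *Let $s$ and $s'$ be color strategies of the same player, each in $\mathcal C$ or in $\mathsf{Seq}(\mathcal C)$. If $O_s\subseteq O_{s'}$, then $s$ is at least as good as $s'$.*

*Proof.* Let $t$ be any state strategy opposing $s$. It suffices to find a state strategy $t'$ opposing $s'$ such that the main sequence has the same law under $(s',t')$ as under $(s,t)$.

Under $(s,t)$, let $p(h)$ be the probability that the main sequence starts with $h\in Q^+$. Let $p(h,d)$ be the probability that it starts with $h$ and that the round played after $h$ selects $d\in\mathsf D$. Nature then draws from $\mathsf{dist}(d)$ regardless of the past, so

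$$
p(h)=\sum_{d}p(h,d),\qquad\quad p(hq)=\sum_{d}p(h,d)\cdot\mathsf{dist}(d)(q). \tag{1}
$$

If $p(h,d)>0$, then $d\in O_s(h)\subseteq O_{s'}(h)$. Hence the opponent has an action $x_{h,d}$ that selects $d$ against $s'$ after $h$. Define $t'$ as follows:

> In the round played after $h$, draw $d$ with probability $p(h,d)/p(h)$ and play $x_{h,d}$.

When $p(h)=0$, or at a step where its action is ignored, $t'$ plays arbitrarily. This is a state strategy in either arena, because $h$ can be read off the states visited.

Define $p'$ from $(s',t')$ in the same way as $p$; it also satisfies (1). Both plays start in $q_0$, so $p'(h)=p(h)$ when $h$ has length one. Suppose that $p'(h)=p(h)$. Then $p'(h,d)=p(h,d)$ for every $d$: this holds by the definition of $t'$ if $p(h)>0$, and both sides vanish otherwise. By (1), $p'(hq)=p(hq)$ for every $q$. By induction all prefixes have the same probability, so the two laws coincide. ∎

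### 5.3 Translating strategies

*Proof of Theorem 6.* We define the two maps and compare offers.

**Sequentialization.** For a color strategy $s$ of either player in $\mathcal C$, set

$$
\mathsf{Seq}(s)(w,q)=\mathsf{Seq}(s)(w,(q,a))=s(\phi(w),q).
$$

Since $\phi(\rho^\#)=\phi(\rho^\#\#)=\rho$, the table gives $O_{\mathsf{Seq}(s)}=O_s$. Applying Lemma 8 in both directions yields $\chi(\mathsf{Seq}(s))=\chi(s)$.

If a skeleton implements $s$, extend it by letting $\#$ leave the memory unchanged. The extension reaches $\bar\mu(\phi(w))$ on reading $w$, so it implements $\mathsf{Seq}(s)$.

**Parallelization.** Fix a well-order on $B$, and let $\sigma$ be a color strategy in $\mathsf{Seq}(\mathcal C)$.

- If $\sigma$ belongs to $\mathsf A$, set $\mathsf{Par}(\sigma)(\rho,q)=\sigma(\rho^\#,q)$.
- If $\sigma$ belongs to $\mathsf B$, let $\mathsf{Par}(\sigma)(\rho,q)$ be the least $b$ such that $\delta(q,A,b)\subseteq O_\sigma(\rho,q)$. Such a $b$ exists by Lemma 2, applied to the game form $\delta(q,\cdot,\cdot)$ and to $f(a)=\sigma(\rho^\#\#,(q,a))$. This is the only use of local determinacy.

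In both cases $O_{\mathsf{Par}(\sigma)}\subseteq O_\sigma$, so $\mathsf{Par}(\sigma)$ is at least as good as $\sigma$ by Lemma 8.

If a skeleton with update map $\mu$ implements $\sigma$, keep its memory set and initial element, and use the update $(m,k)\mapsto\mu(\mu(m,\#),k)$. On reading $\rho$, the new skeleton reaches $\bar\mu(\rho^\#)$. Together with $q$, this memory state determines $\sigma(\rho^\#,q)$ and every $\sigma(\rho^\#\#,(q,a))$, hence also $\mathsf{Par}(\sigma)(\rho,q)$. So the new skeleton implements $\mathsf{Par}(\sigma)$.

**Conclusion.** Every color strategy in either game is matched in the other game by one that is at least as good and has the same memory set. Taking suprema for $\mathsf A$ and infima for $\mathsf B$, the two games have the same $\chi_{\mathsf A}$ and the same $\chi_{\mathsf B}$. The image of an optimal strategy is therefore optimal, and the four equivalences follow. ∎

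**Remark 9.** The proof of Lemma 8 matches whole laws and never inspects $W$. Theorem 6 thus holds, with the same proof, for the expectation of any bounded Borel payoff function on $\mathsf K^\omega$.

## 6 Applications

An arena is *turn-based* if at each state the transition ignores the action of one of the players, as in $\mathsf{Seq}(\mathcal C)$. We recall from [5] how Theorem 6 transfers two results on such arenas. These results play no part in Section 5.

### 6.1 Deterministic Nature

An arena is *deterministic* if every $\mathsf{dist}(d)$ is a Dirac distribution. A color strategy is *winning* if its owner wins every play compatible with it. In a deterministic turn-based game with a Borel objective, one player has a winning color strategy. This is Martin's theorem [13] combined with Le Roux's uniformization result [12, Corollary 4], as explained in [5].

**Corollary 10.** *In a deterministic, locally determined game with a Borel objective, one player has a winning color strategy.*

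*Proof.* The arena $\mathsf{Seq}(\mathcal C)$ is deterministic and turn-based, so one player has a winning color strategy $\sigma$ there. Say it is Player $\mathsf A$; the other case is symmetric. Then $\chi(\sigma)=1$, so $\chi(\mathsf{Par}(\sigma))=1$ by Theorem 6. Any play compatible with $\mathsf{Par}(\sigma)$ is produced with probability one by a suitable deterministic state strategy of Player $\mathsf B$. It therefore lies in $U_W$. ∎

### 6.2 Stochastic Nature

For a finite set $\mathsf K$ of integers, the *parity objective* consists of the words whose largest color occurring infinitely often is even. Finite turn-based stochastic parity games are positionally determined [7, 15].

**Corollary 11.** *A locally determined parity game with $Q$, $\mathsf D$, $A$ and $B$ finite is positionally determined.*

*Proof.* The arena $\mathsf{Seq}(\mathcal C)$ is finite and turn-based. Replacing $\#$ by $\min\mathsf K$ turns the sequential game into a parity game without changing the winner of any play. Positional strategies do not read colors, so the sequential game is positionally determined. Theorem 6 concludes. ∎
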